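\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}

\begin{document}

\title{Local discrimination of domino states:\\ sharp bounds and unbounded communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well two parties, restricted to local operations and classical communication, can identify a member of an orthonormal product basis of domino type. For the nine domino states of Bennett et al.\ we prove that the least error probability lies between $1/30$ and $0.0412$. The best earlier lower bound known to us is $1.9\times10^{-8}$. We show that no finite protocol attains the least error, and that the optimal probability of unambiguous identification is exactly $7/9$. For every irreducible domino basis we bound the error from below by a harmonic sum over two spanning trees, with the best possible constant. It follows that the smallest error among such bases of $\mathbb C^d\otimes\mathbb C^d$ is of exact order $d^{-3}$.
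\end{abstract}

\section{Introduction}

The members of an orthonormal product basis can be prepared by two distant parties, Alice and Bob, and can be told apart with certainty by a joint measurement. It may nevertheless be impossible to tell them apart by local operations and classical communication (LOCC). This effect, nonlocality without entanglement, was discovered in ref.\cite{bennett} for the nine domino states
\begin{equation}\label{nine}
\ket1\ket{1\pm2},\qquad \ket{2\pm3}\ket1,\qquad \ket3\ket{2\pm3},\qquad \ket{1\pm2}\ket3,\qquad \ket2\ket2 ,
\end{equation}
where $\ket{i\pm j}=(\ket i\pm\ket j)/\sqrt2$.

The size of the effect has remained largely unknown. For equiprobable states, ref.\cite{bennett} proves that LOCC misses at least $5.3\times10^{-6}$ of the $\log_29$ available bits, whereas its best protocol misses about $0.157$ bits. Childs, Leung, Man\v cinska and Ozols \cite{clmo} proved that the error probability is at least $1.9\times10^{-8}$. They also treated general irreducible domino bases of $\mathbb C^m\otimes\mathbb C^n$, and obtained a lower bound of order $(mn)^{-5}$ divided by the squared diameter of the tiling. Here we determine the true order of magnitude in both problems.

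Let $p_*$ be the infimum of the error probability over all LOCC protocols. We shall prove that, for every irreducible domino basis with equiprobable states,
\begin{equation}\label{main}
p_*\ \ge\ \frac1{mn\,(m+n-2)} .
\end{equation}
For each $m=n=d\ge3$ we exhibit a basis for which this is exact up to a factor $\pi^2/4$. The bound is a special case of eq.(\ref{harmonic}) below, which allows unequal prior probabilities and whose constant cannot be improved.

For the nine states (\ref{nine}) a finer analysis gives
\begin{equation}\label{ninebounds}
\frac1{30}\ \le\ p_*\ <\ 0.0412 .
\end{equation}
As a consequence, LOCC misses at least $1/15$ of a bit. We give an exact variational formula for $p_*$, but we do not determine its numerical value beyond eq.(\ref{ninebounds}). We do show that every finite protocol can be strictly improved.

The unambiguous version of the problem, in which the parties may abstain but may not err, is solved completely for these states. The optimal success probability is $7/9$. All our impossibility bounds also hold for limits of LOCC protocols.

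Several other works deal with the same phenomenon. Short proofs that perfect discrimination is impossible were given by Groisman and Vaidman \cite{gv} and by Walgate and Hardy \cite{wh}. Kleinmann, Kampermann and Bru\ss\ \cite{kkb} and Cohen \cite{cohen} gave conditions for the error to stay away from zero. Croke and Barnett \cite{cb} solved the minimum error problem for the states (\ref{nine}) with one-way communication. The bounds of refs.\cite{bennett,clmo} stop the protocol as soon as a little information has been gained, and estimate the damage done by then. We follow the protocol to its end, with functions that are convex in the variables of each party. This principle goes back to Burkholder \cite{burkholder} and to Aumann and Hart \cite{ah}. It was used for interactive computation in refs.\cite{mi,bgpw} and for entanglement transformations in ref.\cite{ccl}, where tasks requiring unboundedly many rounds also appear. What is specific to the present work is the reduction of the domino problem to such a classical one, and the functions themselves.

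Section~\ref{sec:classical} carries out this reduction. Section~\ref{sec:error} proves the general bound and its sharpness. Section~\ref{sec:unamb} treats unambiguous discrimination, and section~\ref{sec:nine} the minimum error for the nine states. Two elementary computations are kept for the appendices.

\section{Local measurements as classical processes}\label{sec:classical}

We first explain why only the diagonal entries of the measurement operators need to be followed.

\subsection{Domino bases}

Partition the cells $(i,j)$ of an $m\times n$ board, $m,n\ge2$, into \textit{tiles}. A tile is a single cell or a \textit{domino}, that is, two cells in the same row or in the same column, not necessarily adjacent. A single cell $(i,j)$ carries the state $\ket i\ket j$. A vertical domino $\{(i,j),(i',j)\}$ carries the two states $\ket{i\pm i'}\ket j$. A horizontal domino $\{(i,j),(i,j')\}$ carries the two states $\ket i\ket{j\pm j'}$. Together they form an orthonormal basis of $\mathbb C^m\otimes\mathbb C^n$.

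The vertical dominoes are the edges of a graph on the rows, and the horizontal dominoes are the edges of a graph on the columns. As in ref.\cite{clmo}, the basis is called \textit{irreducible} if both graphs are connected. We assume this throughout. We fix spanning trees $T_A$ and $T_B$ of the two graphs and set $T=T_A\cup T_B$. Thus $T$ consists of $m+n-2\ge2$ dominoes.

Each state of the tile $\tau$ is prepared with prior probability $q_\tau>0$. The equiprobable case is $q_\tau=1/(mn)$.

\subsection{The staircase}

One family of examples will accompany us. On the $d\times d$ board, $d\ge3$, take the dominoes
\[
h_j=\{(j,j),(j,j+1)\},\qquad v_j=\{(j+1,j),(j+2,j)\},\qquad 1\le j\le d-2,
\]
together with
\[
h_*=\{(d,d-1),(d,d)\},\qquad v_*=\{(1,d),(2,d)\}.
\]
They are disjoint, and all other cells are single. Both graphs are the path $1,2,\dots,d$, so the basis is irreducible. We call it the \textit{staircase}.

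For $d=3$ it is the basis (\ref{nine}). In that case the quarter turn $(i,j)\mapsto(4-j,i)$ exchanges the two parties and permutes $h_1,v_1,h_*,v_*$ cyclically.

\subsection{Protocols and their diagonals}

A finite LOCC protocol is described by a finite rooted tree. Each node carries a pair $(A,B)$ of positive semidefinite matrices, and a state $\psi$ reaches this node with probability $\bra\psi A\otimes B\ket\psi$. The root carries the identity matrices. If Alice acts at a node, its children carry pairs $(A_k,B)$ with $\sum_kA_k=A$, and similarly for Bob. A guess is made at each leaf. Conversely every such tree can be realized, with Kraus operators $A_k^{1/2}A^{-1/2}$ on the support of $A$. The error probability is continuous in the overall measurement, so allowing limits of finite protocols does not change $p_*$.

Let $a\in\mathbb R_+^m$ and $b\in\mathbb R_+^n$ be the diagonals of $A$ and $B$. We give the cell $(i,j)$ the weight $a_ib_j$. The probability that the state belongs to the tile $\tau$ and reaches the node is
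\[
M_\tau=q_\tau\sum_{(i,j)\in\tau}a_ib_j .
\]
For a domino $e$ whose two cells have weights $x$ and $y$, we set
\begin{equation}\label{defs}
t_e=q_e\sqrt{xy},\qquad D_e=\tfrac12M_e-t_e=\tfrac12q_e(\sqrt x-\sqrt y)^2 .
\end{equation}
We put $D_\tau=0$ for a single cell, and $D=\sum_\tau D_\tau$. One may think of $D$ as the error already committed, and of $t_e$ as the price of breaking the domino $e$.

Since $|A_{ii'}|\le\sqrt{a_ia_{i'}}$, and likewise for $B$, each of the two states of $e$ contributes at least $D_e$ to $M_e$. Consider a leaf at which a state of the tile $\tau$ is guessed, and let $\varepsilon$ be the probability of reaching it and being wrong. Then
\begin{equation}\label{leaf0}
\varepsilon\ \ge\ D_\tau+\sum_{\sigma\ne\tau}M_\sigma .
\end{equation}
Every domino satisfies $M_e\ge D_e+t_e$, and $T$ contains a domino other than $\tau$. Hence
\begin{equation}\label{leaf}
\varepsilon\ \ge\ F(a,b):=D+\min_{e\in T}t_e .
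\end{equation}

Call a continuous function $\Psi(a,b)$ on $\mathbb R_+^m\times\mathbb R_+^n$ \textit{admissible} if it is convex and homogeneous of degree one in each of $a$ and $b$ separately. For instance each $D_e$ is admissible. An admissible function is subadditive in each variable, so its value at a node is at most the sum of its values at the children. Writing $\mathbf 1$ for a vector of ones, we get for every protocol
\begin{equation}\label{sub}
\Psi(\mathbf 1,\mathbf 1)\ \le\ \sum_{\rm leaves}\Psi(a,b).
\end{equation}
In probabilistic language, the normalized diagonals form a martingale in which one party moves at a time, and $\Psi$ turns it into a submartingale. Combining eqs.(\ref{leaf}) and (\ref{sub}), we obtain the criterion
\begin{equation}\label{criterion}
\Psi\text{ admissible and }\Psi\le F\quad\Longrightarrow\quad p_*\ge\Psi(\mathbf 1,\mathbf 1).
\end{equation}

\subsection{Diagonal protocols and cuts}\label{sec:cuts}

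For upper bounds we keep $A$ and $B$ diagonal until the very last step. The parties then perform repeated non-demolition measurements of the row and of the column, with feedback, and the weights evolve by Bayes' rule as in ref.\cite{bbb}. Any splitting $a=\sum_ka^{(k)}$ into non-negative vectors is allowed, and likewise for $b$.

A \textit{cut} is the projective measurement which splits the rows, or the columns, into two sets. Summed over the two children, $D$ increases by the sum of the $t_e$ of the dominoes whose cells are separated. We call the cut \textit{free} if this sum vanishes.

Suppose that free cuts reduce a diagonal node to nodes supported on a single row or a single column. We claim that the protocol can then be completed from this node with error exactly $D$. Indeed, further free cuts lead to nodes supported within a single tile. A single cell causes no error. For a vertical domino $e$ in the rows $i,i'$, Alice uses
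\[
a_i\ket i\bra i+a_{i'}\ket{i'}\bra{i'}=\tfrac12\ket{z_+}\bra{z_+}+\tfrac12\ket{z_-}\bra{z_-},
\qquad \ket{z_\pm}=\sqrt{a_i}\,\ket i\pm\sqrt{a_{i'}}\,\ket{i'},
\]
and guesses the sign that she observes. The error is $D_e$. Bob does the same for a horizontal domino.

For the staircase, this applies to every diagonal node with $a_1=0$ or $a_d=0$.

-- If $a_1=0$, split off successively column $1$, row $2$, column $2$, row $3$, and so on up to column $d-2$ and row $d-1$. Only row $d$ is then left. Every domino separated by one of these cuts has a cell in row $1$ or in a line removed earlier, so all the cuts are free.

-- If $a_d=0$, split off column $d$, which separates only $h_*$, and then row $1$, which separates only $v_*$. Both cuts are free, and the remaining node has $a_1=0$.

In particular, from any diagonal node of the staircase we may split off row $1$ and finish with error $D+t_{v_*}$.

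\section{The error for general domino bases}\label{sec:error}

\subsection{A harmonic sum}

We shall prove that, for every irreducible domino basis and all priors $q_\tau$,
\begin{equation}\label{harmonic}
p_*\ \ge\ \Big(\sum_{e\in T}\frac1{q_e}\Big)^{-1}.
\end{equation}
For equiprobable states this is eq.(\ref{main}).

Define
\[
H=\Big(\sum_{e\in T}\frac1{t_e}\Big)^{-1},\qquad \Psi=D+H ,
\]
with $H=0$ when one of these $t_e$ vanishes. Since $0\le H\le\min_{e\in T}t_e$, the function $\Psi$ is continuous and $\Psi\le F$. It has the required homogeneity. At the root $D=0$ and $t_e=q_e$. By eq.(\ref{criterion}) it remains to check convexity. By symmetry and continuity, it is enough to do so in the variable $a$, when all entries of $a$ and $b$ are positive.

Replace $a_i$ by $a_i(1+s\xi_i)$, and let primes denote derivatives at $s=0$. For a horizontal domino in row $i$, put $\ell_e=\xi_i$ and $\delta_e=0$. For a vertical domino in the rows $i,i'$, put $\ell_e=(\xi_i+\xi_{i'})/2$ and $\delta_e=|\xi_i-\xi_{i'}|$. In both cases
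\[
t_e'=\ell_et_e,\qquad t_e''=-\tfrac14\delta_e^2t_e,\qquad D_e''=\tfrac14\delta_e^2t_e .
\]
The numbers $w_e=H/t_e$ form a probability distribution on $T$. Differentiating $H$ gives
\begin{equation}\label{Hpp}
\frac{H'}H=\sum_{e\in T}w_e\ell_e,\qquad
\frac{H''}H=-2\,{\rm Var}_w(\ell)-\frac14\sum_{e\in T}w_e\delta_e^2 .
\end{equation}
Dropping the non-negative terms $D_e''$ with $e\notin T$, we find
\[
\frac{4\Psi''}H\ \ge\ \sum_{e\in T_A}\Big(\frac1{w_e}-w_e\Big)\delta_e^2-8\,{\rm Var}_w(\ell).
\]
The variance measures the information that Alice gains, and the sum measures the damage that she causes. Because $T_A$ connects all the rows, the first cannot occur without the second. Precisely,
\begin{equation}\label{variance}
8\,{\rm Var}_w(\ell)\ \le\ \sum_{e\in T_A}\Big(\frac1{w_e}-w_e\Big)\delta_e^2 ,
\end{equation}
as we show in Appendix~\ref{app:variance}. Thus $\Psi''\ge0$, and eq.(\ref{harmonic}) follows.

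\subsection{Sharpness}

The right-hand side of eq.(\ref{harmonic}) cannot be multiplied by a constant larger than one. For the staircase, splitting off row $1$ at the root gives $p_*\le q_{v_*}$. When $q_{v_*}$ tends to zero and the other priors stay bounded below, the ratio of this upper bound to the lower bound tends to one.

The dependence on the dimension in eq.(\ref{main}) is also the right one. Take the staircase with equiprobable states, and let $\varphi=\pi/(2d-2)$. Alice starts with the two outcomes
\[
a_i=\sin^2\big((i-1)\varphi\big)\qquad\text{and}\qquad a_i=\cos^2\big((i-1)\varphi\big).
\]
The first has $a_1=0$ and the second has $a_d=0$. By section~\ref{sec:cuts}, the final error is the sum of the two values of $D$. The horizontal dominoes contribute nothing. Each of the $d-1$ vertical ones joins consecutive rows and contributes $(1-\cos\varphi)/d^2$. Hence, for the staircase,
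\[
\frac1{2d^2(d-1)}\ \le\ p_*\ \le\ \frac{\pi^2}{8d^2(d-1)} .
\]
The lower bound holds for every irreducible domino basis of $\mathbb C^d\otimes\mathbb C^d$. So the least value of $p_*$ among these bases is determined up to the factor $\pi^2/4$.

\section{Unambiguous discrimination}\label{sec:unamb}

We now let the parties abstain at some leaves. Let $p_?$ be the probability of abstaining and $p_{\rm err}$ that of a wrong guess, and set $q=\min_{e\in T}q_e$. We claim that every protocol satisfies
\begin{equation}\label{unamb}
p_?+p_{\rm err}+2\sqrt{p_{\rm err}}\ \ge\ 2q .
\end{equation}
This inequality passes to limits of protocols. It gives $p_?\ge2q$ when errors are forbidden.

Let $k_i$ be the degree of row $i$ in $T_A$, and define
\[
u(a)=\max\Big\{0,\ \sum_{ii'\in T_A}\min(a_i,a_{i'})-\sum_i(k_i-1)a_i\Big\}.
\]
Root the tree at any row $i_0$. The second entry of the maximum equals $a_{i_0}$ plus the sum, over the edges, of $\min(a_{\rm parent},a_{\rm child})-a_{\rm parent}$. Therefore $u(\mathbf 1)=1$ and $0\le u(a)\le\min_ia_i$. Moreover, with $L(a)=\sum_{ii'\in T_A}|a_i-a_{i'}|$, the function
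\[
2u(a)+L(a)=\max\Big\{L(a),\ \sum_i(2-k_i)a_i\Big\}
\]
is convex. Define $\tilde u(b)$ in the same way from $T_B$.

For a domino $e$ with cell weights $x,y$, put $r_e=q_e|x-y|$, and consider
\[
\Psi=\sum_{e\in T}r_e+2q\,u(a)\,\tilde u(b).
\]
Fix $b$. The horizontal dominoes give terms linear in $a$. If the vertical domino $e$ occupies the rows $i,i'$ of column $j$, the rest of $\Psi$ reads
\[
\sum_{e\in T_A}\big(q_eb_j-q\,\tilde u(b)\big)\,|a_i-a_{i'}|+q\,\tilde u(b)\,\big(2u(a)+L(a)\big).
\]
All coefficients are non-negative, so this is convex in $a$. By symmetry $\Psi$ is admissible, and $\Psi(\mathbf 1,\mathbf 1)=2q$.

It remains to bound $\Psi$ at a leaf. Let $M=\sum_\tau M_\tau$ be the probability of that leaf. The product $u\tilde u$ is at most the weight of any cell, so for each $e\in T$
\[
r_e+2q\,u\tilde u\ \le\ q_e\big(|x-y|+2\min(x,y)\big)=M_e .
\]
In particular $\Psi\le M$, which we use at abstaining leaves. Suppose instead that a state of the tile $\tau$ is guessed. We attach the term $2q\,u\tilde u$ to a domino of $T$ other than $\tau$. By eq.(\ref{leaf0}), all terms of $\Psi$ except $r_\tau$ then add up to at most $\varepsilon$. The term $r_\tau$, present only if $\tau\in T$, obeys
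\[
r_\tau=q_\tau|\sqrt x-\sqrt y|\,(\sqrt x+\sqrt y)\le2\sqrt{D_\tau M_\tau}\le2\sqrt{\varepsilon M}.
\]
Summing over the leaves, eq.(\ref{sub}) and the Cauchy--Schwarz inequality give eq.(\ref{unamb}).

For the staircase with equiprobable states the bound is attained. The parties split off row $1$ and continue with free cuts. They abstain if they end in a cell of $v_*$, and they identify every other state with certainty. The optimal probability of unambiguous identification is therefore exactly $1-2/d^2$. For the nine domino states it is $7/9$.

\section{Minimum error for the nine states}\label{sec:nine}

We return to the basis (\ref{nine}) with equal priors. Here $T$ contains all four dominoes, and
\[
t_1=\tfrac19a_1\sqrt{b_1b_2},\quad t_2=\tfrac19b_1\sqrt{a_2a_3},\quad
t_3=\tfrac19a_3\sqrt{b_2b_3},\quad t_4=\tfrac19b_3\sqrt{a_1a_2}.
\]

\subsection{A variational formula}

By section~\ref{sec:cuts} and the quarter turn symmetry, at a diagonal node the parties may break whichever domino is cheapest and finish with error $F=D+\min_et_e$. This matches the lower bound (\ref{leaf}). Let $\Psi_*(a,b)$ be the infimum of $\sum_{\rm leaves}F$ over the finite diagonal trees with root $(a,b)$. The diagonals of an arbitrary protocol form such a tree with root $(\mathbf 1,\mathbf 1)$. Hence
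\begin{equation}\label{variational}
p_*=\Psi_*(\mathbf 1,\mathbf 1).
\end{equation}
Non-demolition measurements followed by one final measurement are thus as good as general protocols.

By its definition, $\Psi_*$ is homogeneous and subadditive in each variable. Since $D$ is admissible and $D\le F$, we also have $D\le\Psi_*\le F$.

\subsection{Upper and lower bounds}

The quantities $\frac12\sum_{e=1}^4M_e$ add up to $4/9$ over the leaves of any tree. Consequently
\[
\sum_{\rm leaves}F=\frac49-\sum_{\rm leaves}\big(\text{sum of the three largest }t_e\big).
\]
Let Bob begin with the outcomes $b=(\frac78,\frac12,\frac18)$ and $b=(\frac18,\frac12,\frac78)$. After the first of them, Alice uses the two outcomes in the following table, whose last four columns are rounded down.
\[
\begin{array}{c|cccc}
a&18t_1&18t_2&18t_3&18t_4\\ \hline
(0.01,\,0.87,\,0.94)&0.0132&1.5825&0.4700&0.0233\\
(0.99,\,0.13,\,0.06)&1.3096&0.1545&0.0300&0.0896
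\end{array}
\]
After the second she uses the reversed vectors, which give the same values in another order. The three largest entries of the two lines add up to $3.6295$. So
\[
p_*\le\frac{4-3.6295}{9}<0.0412 .
\]

In the other direction, eq.(\ref{main}) gives $p_*\ge1/36$. To do better we group the dominoes by orientation. Put
\[
P=\frac{t_2t_4}{t_2+t_4},\qquad Q=\frac{t_1t_3}{t_1+t_3},\qquad
g=\min(P,Q)-\frac{\min(P,Q)^2}{3\max(P,Q)},
\]
all extended by continuity. Clearly $0\le g\le\min_et_e$. In Appendix~\ref{app:nine} we check that $D+\frac9{10}g$ is admissible. At the root $P=Q=1/18$ and $g=1/27$. The criterion (\ref{criterion}) gives $p_*\ge1/30$, which completes the proof of eq.(\ref{ninebounds}).

The bound on the information follows. A probability distribution with largest entry $p$ has entropy at least $2(1-p)$ bits. For $p\ge\frac12$ this comes from the concavity of the binary entropy, and for $p\le\frac12$ from $-\log_2p\ge2(1-p)$. Apply it to the posterior distribution of the state and average over the outcomes. The mutual information between the state and the outcome is then at most $\log_29-2p_*\le\log_29-\frac1{15}$.

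\subsection{No finite protocol is optimal}

Suppose that a finite protocol had error $p_*$. By eq.(\ref{leaf}), its diagonal tree attains the infimum in eq.(\ref{variational}). Call a node \textit{positive} if all entries of $a$ and $b$ are positive. We prolong the tree at each positive leaf by cutting the cheapest domino, which leaves $\sum F$ unchanged. We also delete the nodes with $a=0$ or $b=0$.

Now the root is positive and no leaf is. So some positive node $(a,b)$ has a child which is not positive. By symmetry we may assume that this child is $(\hat a,b)$, where $\hat a\ne0$ has a zero entry.

Every subtree of an optimal tree is optimal. Hence $\Psi_*(a,b)$ is the sum of the values of $\Psi_*$ at the children. For $s>0$, the vector $(1+s)a$ is the sum of $\hat a+sa$ and of the other children. Subadditivity gives
\[
(1+s)\Psi_*(a,b)\le\Psi_*(\hat a+sa,b)+\Psi_*(a,b)-\Psi_*(\hat a,b),
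\]
and therefore
\begin{equation}\label{slope}
F(\hat a+sa,b)\ \ge\ \Psi_*(\hat a+sa,b)\ \ge\ \Psi_*(\hat a,b)\ \ge\ D(\hat a,b).
\end{equation}

On the other hand, the row graph is connected, so some vertical domino $e$ joins a row where $\hat a$ vanishes to a row where it does not. Along $\hat a+sa$ we have $t_e(0)=0$ and $t_e(s)\ge c\sqrt s$ with $c>0$. Each row meets at least two dominoes, so another domino $f\ne e$ also has $t_f(0)=0$. All four $t$'s are non-decreasing in $s$, and the $M$'s are affine in $s$. Bounding the minimum in $F$ by $t_f$, we obtain
\[
F(\hat a+sa,b)\ \le\ D(\hat a,b)-c\sqrt s+O(s).
\]
For small $s$ this contradicts eq.(\ref{slope}).

In words, it never pays to be the first to exclude a row or a column with certainty. Leaving it a small weight saves coherence of order $\sqrt s$, at a later cost of order $s$.

\appendix

\section{Proof of the variance inequality}\label{app:variance}

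We prove eq.(\ref{variance}). It is trivial if $\xi$ is constant. Otherwise, by an affine change of $\xi$, we may assume that $\min_i\xi_i=-1$ and $\max_i\xi_i=1$. Then $|\ell_e|\le1$ for all $e$, and
\[
{\rm Var}_w(\ell)\le\sum_{e\in T}w_e\ell_e^2\le1-\sum_{e\in T_A}w_e(1-\ell_e^2).
\]
So it suffices to show that
\begin{equation}\label{goal}
\sum_{e\in T_A}\Big(\frac{\delta_e^2}{w_e}+w_eK_e\Big)\ge8,\qquad K_e:=8-8\ell_e^2-\delta_e^2 .
\end{equation}

Let $x_e\le y_e$ be the values of $\xi$ at the two ends of $e\in T_A$. Write
\[
x_e=\sqrt2\sin(\sigma-\theta),\qquad y_e=\sqrt2\sin(\sigma+\theta),\qquad \theta\ge0,\quad|\sigma|+\theta\le\frac\pi4 .
\]
Then $\ell_e=\sqrt2\sin\sigma\cos\theta$ and $\delta_e=2\sqrt2\cos\sigma\sin\theta$, so that
\[
K_e=8\big(1-2\sin^2\sigma\cos^2\theta-\cos^2\sigma\sin^2\theta\big)\ge8\cos^2\theta\,\cos2\sigma\ge0 .
\]
By the inequality of arithmetic and geometric means, and since $\cos^2\sigma\ge\cos2\sigma$,
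\[
\frac{\delta_e^2}{w_e}+w_eK_e\ \ge\ 2\delta_e\sqrt{K_e}\ \ge\ 8\sin2\theta\,\cos\sigma\sqrt{\cos2\sigma}\ \ge\ 8\sin2\theta\,\cos2\sigma .
\]
The last expression equals $4\big(\phi(y_e)-\phi(x_e)\big)$, where $\phi(x)=x\sqrt{2-x^2}$. The function $\phi$ increases from $-1$ to $1$ on $[-1,1]$. Since $T_A$ is connected, the intervals $[x_e,y_e]$ cover $[-1,1]$. The increments of $\phi$ therefore add up to at least $2$, which proves eq.(\ref{goal}).

\section{Convexity for the nine states}\label{app:nine}

We show that $D+\frac9{10}g$ is convex in $a$ when all entries are positive. Convexity in $b$ follows by the quarter turn, which exchanges $P$ and $Q$. By homogeneity we may keep $a_2$ fixed, and replace $a_1,a_3$ by $a_1(1+s\xi)$, $a_3(1+s\eta)$.

The function $g(P,Q)$ is $C^1$, since both of its expressions have gradient $(\frac13,\frac13)$ at $P=Q$. Along a segment $P-Q$ is real analytic, so it vanishes identically or at finitely many points. It is thus enough to prove $D''+\frac9{10}g''\ge0$ in each of the regions $P\le Q$ and $Q\le P$.

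Put $\alpha=P/t_4$, $\bar\alpha=1-\alpha=P/t_2$, $\beta=Q/t_1$ and $\bar\beta=1-\beta$. Define
\[
\delta=\xi-\eta,\qquad \mu=\alpha\xi+\bar\alpha\eta,\qquad \nu=\beta\xi+\bar\beta\eta,
\]
and the three quadratic forms
\begin{align*}
S&=\xi^2/\alpha+\eta^2/\bar\alpha,\\
X&=\mu^2+3\alpha\bar\alpha\,\delta^2=\alpha\xi^2+\bar\alpha\eta^2+2\alpha\bar\alpha\,\delta^2,\\
Y&=(2\nu-\mu)^2+4\beta\bar\beta\,\delta^2=\beta(2\xi-\mu)^2+\bar\beta(2\eta-\mu)^2 .
\end{align*}
We have $D''=PS/4$. Eq.(\ref{Hpp}), applied to the harmonic sums $P$ and $Q$, gives
\[
P'=\tfrac12\mu P,\qquad P''=-\tfrac14XP,\qquad Q'=\nu Q,\qquad Q''=-2\beta\bar\beta\,\delta^2Q .
\]
As $g$ is homogeneous of degree one in $(P,Q)$,
\[
g''=(\partial_Pg)\,P''+(\partial_Qg)\,Q''+P^2(\partial_P^2g)\,\big(\nu-\tfrac12\mu\big)^2 .
\]
Substituting the two expressions of $g$, we find
\[
-\frac{4g''}P=
\begin{cases}
(1-\rho)\,X+\rho\,\dfrac{X+2Y}3, & \rho=P/Q\le1,\\[2ex]
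2\rho(1-\rho)\cdot4\beta\bar\beta\,\delta^2+\rho^2\,\dfrac{X+2Y}3, & \rho=Q/P\le1 .
\end{cases}
\]
We need this to be at most $\frac{10}9S$. Since $4\beta\bar\beta\le1$ and $2\rho(1-\rho)+\rho^2\le1$, it suffices to prove
\[
\delta^2\le S,\qquad X\le S,\qquad \frac{X+2Y}3\le\frac{10}9\,S .
\]

The first is the Cauchy--Schwarz inequality. For the second, the same inequality gives
\[
2\alpha\bar\alpha\,\delta^2\le\Big(\frac{2\alpha^2}{1+\alpha}+\frac{2\bar\alpha^2}{1+\bar\alpha}\Big)
\Big(\frac{1-\alpha^2}\alpha\,\xi^2+\frac{1-\bar\alpha^2}{\bar\alpha}\,\eta^2\Big).
\]
The first factor is at most $\alpha+\bar\alpha=1$, and the second is $S-\alpha\xi^2-\bar\alpha\eta^2$.

The third is affine in $\beta$. By the symmetry $(\xi,\alpha)\leftrightarrow(\eta,\bar\alpha)$ we may take $\beta=1$. With $c=\bar\alpha\in(0,1)$ we have $\mu=\xi-c\delta$ and $X+2Y=3\xi^2+2c\,\xi\delta+3c\,\delta^2$. Therefore
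\[
\frac{10}9S-\frac{X+2Y}3\ \ge\ \frac{1-6c+15c^2}{9(1-c)}\,\xi^2+\frac{8c}3\,\xi\eta+\frac{1-c^2}c\,\eta^2 .
\]
The two diagonal coefficients of this form are positive. Its determinant, multiplied by $9c$, is
\[
(1-6c+15c^2)(1+c)-16c^3=1-5c+9c^2-c^3\ \ge\ 1-5c+8c^2\ >\ 0 .
\]
The form is thus non-negative, and $D+\frac9{10}g$ is admissible.

\end{document}
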